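# Sum rules and the longitudinal correlation function of Ising spin glasses in an infinitesimal field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian Edwards-Anderson model in any dimension and at any positive temperature, in the states obtained by removing a random field after the thermodynamic limit. We prove that the longitudinal correlation function $2G_1-G_2$ decays to zero in mean square, at a rate controlled by the equation of state. The plateaus of $G_1$ and $G_2$ are exactly one third and two thirds of the variance of the overlap. One 2-spin function is shown to bound the correlation functions of all the associated Ghirlanda-Guerra sum rules. If the infinitesimal field includes multi-spin terms, the limiting Gibbs states of the nearest-neighbor model are ultrametric.

## I. Motivations

Correlation functions distinguish the two main pictures of the spin-glass phase. Connected correlations vanish at long distance in the droplet picture [1], whereas replica symmetry breaking [2] leaves them with a plateau.

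De Dominicis, Giardina, Marinari, Martin and Zuliani [3] studied two such functions, $G_1$ and $G_2$, in an infinitesimal magnetic field. They predicted that the longitudinal combination $2G_1-G_2$ decays to zero, looking massive at intermediate distances, and that

$$
\alpha G_1(\infty)+(1-\alpha)G_2(\infty)=\frac{2-\alpha}{3}\,\sigma^2 , \tag{1}
$$

where $\sigma^2$ is the variance of the overlap. The evidence was a tree-level replica computation for $d>6$ and simulations in $d=3$. They also conjectured that every overlap sum rule has a rapidly decaying correlation function attached to it.

Rigorous derivations of these sum rules [4] integrate by parts in a Gaussian coupling conjugate to the overlap. For the link overlap this coupling is the bond itself, and the rules are known both for the whole sample [5,6] and for large windows [7]. Read [8] treats metastates of models with mixed $p$-spin interactions. Contucci, Mingione and Starr [9] obtain ultrametricity of the whole-sample link overlap for a perturbed Hamiltonian.

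Recently it was found that the disorder is log-concave when conditioned on sampled configurations, and that the pressure is concave in the variances of the couplings [10–12]. The work closest to ours is by Aronow, Lopatto, Marinari and Parisi [12]. In a fixed Gaussian field they derive local sum rules, and they prove that $G_1\to\sigma^2/3$ at bounded distance as $d\to\infty$.

For the spin overlap the conjugate coupling is the field $B$. These methods therefore give information on a scale $R$ only if $B^2R^d\gg1$. The infinitesimal field of Ref. [3] is the opposite regime: first $L\to\infty$, then $B\to0$, and only then $R\to\infty$. Nor can one hope for a bound uniform in $L$ and $B$. At $B=0$ all magnetizations vanish by symmetry, so $2G_1-G_2=\overline{\langle S_iS_j\rangle^2}$, which does not decay in an ordered phase.

Here we prove the decay of the longitudinal function, and Eq. (1), in that order of limits and in every dimension, including $d=3$. There are two ingredients, both new to our knowledge. The first is an inequality by which the lowest sum rule controls all the others. The second shows that switching the field back on in a large cube hardly changes the state, although it enforces the sum rules there.

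Section II defines the model and the observables. Section III derives the inequalities between sum rules, and Section IV removes the field. The consequences are collected in Section V and discussed in Section VI.

## II. General Framework

### A. The Model

We place Ising spins on a $d$-dimensional periodic lattice of side $L$, with

$$
-\beta H=\beta\sum_{\langle ij\rangle}J_{ij}S_iS_j+\sqrt v\sum_i\sum_X\sqrt{c_X}\,g_{X,i}\,S_{X+i}. \tag{2}
$$

The $J$'s and $g$'s are independent standard Gaussians, and $0<\beta<\infty$. The index $X$ runs over the finite subsets of $\mathbb Z^d$ containing the origin, and $S_{X+i}=\prod_{x\in X}S_{x+i}$. With $r_X=\max_{x\in X}|x|_\infty$, the weights $c_X\ge0$ satisfy

$$
\sum_Xc_X=1,\qquad \sum_Xc_X(1+r_X)^d<\infty .
$$

Our main case is the *magnetic field*, $c_{\{0\}}=1$ and $v=\beta^2B^2$. The uniform field of Ref. [3] is gauge equivalent to a random field $\pm B$. We use instead a Gaussian field of the same variance, which gives the same replica Lagrangian to order $B^2$. We speak of a *generic field* when all $c_X>0$.

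Replicas $S^1,S^2,\dots$ are independent Gibbs samples with the same disorder, and $\mathbb E=\overline{\langle\cdot\rangle}$ is the joint thermal and disorder average. For $0<v\le1$, a *state at $v$* is any subsequential limit, as $L\to\infty$, of the joint law of the bonds and replicas. A *$0^+$ state* is any subsequential limit of these as $v\downarrow0$, and we assign it the value $v=0$.

These limits exist by compactness, and they are invariant under translations and permutations of the replicas. The field terms touching a given site have total variance at most $v\sum_Xc_X|X|$. Hence the replicas of a $0^+$ state are Gibbs distributed for the zero-field nearest-neighbor Hamiltonian.

### B. 2-Spin Correlation Functions

With $m_i=\langle S_i\rangle$, the two connected functions are

$$
G_1=\overline{(\langle S_iS_j\rangle-m_im_j)^2},\qquad G_2=\overline{\langle S_iS_j\rangle^2-m_i^2m_j^2},
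$$

and $\chi^{(\alpha)}=\alpha G_1+(1-\alpha)G_2$. We shall use the three combinations

$$
\begin{aligned}
\chi^{(2)}(i,j)&=\overline{\langle S_iS_j\rangle^2}-4\,\overline{\langle S_iS_j\rangle m_im_j}+3\,\overline{m_i^2m_j^2},\\
D(i,j)&=\overline{\langle S_iS_j\rangle^2}-2\,\overline{\langle S_iS_j\rangle m_im_j}+\overline{m_i^2}\;\overline{m_j^2},\\
\Sigma(i,j)&=\overline{\langle S_iS_j\rangle^2}-\overline{m_i^2}\;\overline{m_j^2}.
\end{aligned}
$$

Comparing coefficients gives the identity

$$
\chi^{(\alpha)}=\frac{2-\alpha}{3}\,(\Sigma+D)+\frac{2\alpha-1}{3}\,\chi^{(2)} . \tag{3}
$$

Let $\Lambda$ be a cube of side $R$, and write $[G]_R=R^{-2d}\sum_{i,j\in\Lambda}G(i,j)$. Then $\sigma_R^2\equiv[\Sigma]_R$ is the variance of the overlap in $\Lambda$. In any state the ergodic theorem defines

$$
q_{ab}=\lim_{R\to\infty}R^{-d}\sum_{i\in\Lambda}S_i^aS_i^b ,
$$

and $\sigma_R^2\to\sigma^2\equiv\operatorname{Var}q_{12}$. Equation (1) thus follows if $D$ and $\chi^{(2)}$ decay.

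### C. Sum Rules

Let $\tau^{ab}_i=S^a_iS^b_i$. A *kernel* is any real function $K(\tau)$, and we write $K_{ab}=K(\tau^{ab})$ and $\bar K=\mathbb EK_{12}$. Define

$$
\begin{aligned}
D(K)&=\mathbb E\,[K_{12}^2-2K_{12}K_{13}]+\bar K^2,\\
\chi(K)&=\mathbb E\,[K_{12}^2-4K_{12}K_{13}+3K_{12}K_{34}].
\end{aligned} \tag{4}
$$

For $K=\sum_ia_i\tau_i$ these are the quadratic forms of the matrices $D(i,j)$ and $\chi^{(2)}(i,j)$.

Let $\mathbb E_n$ be the conditional expectation given $S^1,\dots,S^n$, with the disorder integrated out. The Ghirlanda-Guerra sum rules for $K$ say that the residuals

$$
\rho^a_n=n\,\mathbb E_nK_{a,n+1}-\sum_{b\le n,\ b\ne a}K_{ab}-\bar K ,\qquad a\le n, \tag{5}
$$

vanish. The rules of stochastic stability involve only the differences $\rho_n^a-\rho_n^b$; see Eq. (13) below.

## III. Exact Bounds for Generalized Correlation Functions

### A. Starting Point

This section applies to any finite system with $-\beta H=\sum_A\sqrt{v_A}\,g_AS_A$, where the $S_A$ are products of spins and the $g_A$ are independent standard Gaussians. Terms with the same product can be merged, so Eq. (2) is covered. By gauge invariance, the law of the replicas is unchanged when all of them are multiplied by the same configuration.

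Fix $S^1,\dots,S^n$ with $n\ge1$. Let $\phi(S)$ be any function of one configuration, which may depend on these replicas. We write $\phi_a=\phi(S^a)$, and $\langle\phi\rangle$ denotes the thermal average over the argument $S$ only.

We start from the log-concavity used in Refs. [10–12]. Put $Z(g,y)=\sum_Se^{-\beta H(S)+y\phi(S)}$. Up to a factor independent of $y$,

$$
\mathbb E_n\langle e^{y\phi}\rangle^{-n}\propto\int dg\,\exp\Big[-\frac{|g|^2}{2}-\beta\sum_{a\le n}H(S^a)-n\log Z(g,y)\Big].
$$

The exponent is jointly concave in $(g,y)$. Marginals of log-concave functions are log-concave (Prékopa's theorem [13]), so the left-hand side is log-concave in $y$. Its second logarithmic derivative at $y=0$ gives

$$
\mathcal B_n(\phi)\equiv\mathbb E_n\big[\langle\phi^2\rangle-\langle\phi\rangle^2\big]-n\operatorname{Var}_n\langle\phi\rangle\ \ge0 . \tag{6}
$$

The associated symmetric bilinear form is

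$$
\mathcal B_n(\phi,\psi)=\operatorname{Cov}_n(\phi_{n+1},\psi_{n+1})-(n+1)\operatorname{Cov}_n(\phi_{n+2},\psi_{n+1}). \tag{7}
$$

Note also that $\mathcal B_n(\psi)\le\mathbb E_n\psi_{n+1}^2$.

### B. From One Sum Rule to All of Them

Suppose that $\phi$ depends on the first $k$ replicas only. For $n\ge k$ set

$$
M_n=\mathbb E_n\langle\phi\rangle,\qquad \xi_{n+1}=(n+1)M_{n+1}-nM_n-\phi_{n+1},\qquad b_n=\mathbb E\,\mathcal B_n(\phi).
$$

Since $\mathbb E_n\xi_{n+1}=0$, the $\xi$'s are mutually orthogonal. Equation (7) reads

$$
\mathcal B_n(\phi,\psi)=-\mathbb E_n[\xi_{n+1}\psi_{n+1}]. \tag{8}
$$

Take for $\psi$ the variable $\xi_{n+1}$, viewed as a function of $S^{n+1}$. The Cauchy-Schwarz inequality for the nonnegative form $\mathcal B_n$ gives $(\mathbb E_n\xi_{n+1}^2)^2\le\mathcal B_n(\phi)\,\mathbb E_n\xi_{n+1}^2$. Therefore

$$
\mathbb E\,\xi_{n+1}^2\le b_n . \tag{9}
$$

Next write $b_n=W-nV_n$, where $W=\mathbb E[\langle\phi^2\rangle-\langle\phi\rangle^2]$ and $V_n=\mathbb E(\langle\phi\rangle-M_n)^2$. We square and average the relation

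$$
(n+1)(M_{n+1}-M_n)=\xi_{n+1}+(\phi_{n+1}-M_n).
$$

Using Eq. (8) with $\psi=\phi$ for the cross term, we find

$$
(n+1)^2(V_n-V_{n+1})=\mathbb E\,\xi_{n+1}^2-2b_n+W+V_n ,
$$

which is equivalent to

$$
(n+1)\,b_{n+1}=n\,b_n+\mathbb E\,\xi_{n+1}^2 .
$$

By Eq. (9), $b_{n+1}\le b_n$. Summing the orthogonal increments now yields

$$
\mathbb E\Big(nM_n-kM_k-\sum_{a=k+1}^n\phi_a\Big)^2\le(n-k)\,b_k . \tag{10}
$$

We apply this twice. First take $k=1$ and $\phi=\phi^{(1)}$, where $\phi^{(a)}(S)=K(S^aS)$. Gauge invariance gives $M_1=\bar K$. The expression squared in Eq. (10) is then $\rho_n^1$, and Eq. (7) gives $b_1=D(K)$.

Second, take $k=2$ and $\phi=\phi^{(1)}-\phi^{(2)}$. Multiplication by $\tau^{12}$ exchanges $S^1$ and $S^2$. It therefore preserves the conditional law of $S^3$, and it reverses the sign of $\phi$. Hence $M_2=0$, the expression squared is $\rho^1_n-\rho^2_n$, and

$$
b_2=\mathbb E(K_{13}-K_{23})^2-3\,\mathbb E(K_{13}-K_{23})(K_{14}-K_{24})=2\chi(K).
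$$

This is at most $2\,\mathbb E\mathcal B_2(\phi^{(1)})+2\,\mathbb E\mathcal B_2(\phi^{(2)})\le4D(K)$, by the monotonicity of $b_n$ in the first case. We have proved the following.

**Theorem 1.** *For every kernel $K$ and every $n\ge2$, one has $0\le\chi(K)\le2D(K)$ and*

$$
\mathbb E(\rho_n^1)^2\le(n-1)\,D(K),\qquad \mathbb E(\rho_n^1-\rho_n^2)^2\le2(n-2)\,\chi(K). \tag{11}
$$

Both bounds in Eq. (11) are equalities for a single free spin with $K=\tau$. The inequality $\chi\ge0$ is the known concavity of the pressure [10,12].

### C. Response to the Couplings

Let $Q=\sum_Aa_A\tau_A$ with $a_A\ge0$, and raise the variances to $v_A+ta_A$. For any function $f$ of $n$ replicas, integration by parts (Appendix A) gives

$$
\partial_t\overline{\log Z}=\tfrac12\Big(\sum_Aa_A-\bar Q\Big),\qquad\partial_t\bar Q=\chi(Q), \tag{12}
$$

$$
\partial_t\,\mathbb Ef=\frac12\sum_{a=1}^n\mathbb E\big[f\,(\rho_{n+1}^{n+1}-\rho_{n+1}^a)\big], \tag{13}
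$$

where the residuals are those of $Q$. If $|f|\le1$, Theorem 1 then gives

$$
|\partial_t\mathbb Ef|\le n\sqrt{(n-1)\chi(Q)/2}.
$$

The longitudinal function thus bounds the response of *every* observable.

For a kernel with $|K|\le1$, the three terms of $D(K)$ in Eq. (4) have derivatives bounded by $\sqrt2$, $6$ and $2\sqrt2$ times $\sqrt{\chi(Q)}$. Consequently

$$
|\partial_tD(K)|\le11\sqrt{\chi(Q)} . \tag{14}
$$

Appendix A also gives, for real coefficients $a_A$,

$$
D\Big(\sum_Aa_A\tau_A\Big)\le\sum_A\frac{a_A^2}{v_A}. \tag{15}
$$

Equation (15) is a version of the usual mechanism by which a conjugate coupling enforces a sum rule. It becomes empty when that coupling is removed.

## IV. Removing the Field

### A. The Equation of State

Return to the model of Eq. (2), and let $\bar q_L(v)=\sum_Xc_X\overline{\langle S_X\rangle^2}$. For the magnetic field this is the mean overlap. Appendix B shows that the pressure $P(v)=\lim L^{-d}\,\overline{\log Z}$ exists, and that for $v>0$

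$$
\bar q_L(v)\to\bar q(v)\equiv1-2P'(v).
$$

The function $\bar q$ is continuous and nondecreasing, with values in $[0,1]$. We extend it by $\bar q(0)\equiv\bar q(0^+)$.

Our error terms are expressed through

$$
\delta_R(v)=\min_{0<\epsilon\le1}\Big[\bar q(v+2\epsilon)-\bar q(v)+\frac{\kappa}{\epsilon R}\Big], \tag{16}
$$

where $\kappa\ge1$, fixed below, depends only on $d$, $\beta$ and the weights $c_X$. Take $\epsilon=R^{-1/2}$ and use the uniform continuity of $\bar q$ on $[0,3]$. Without any further assumption, this gives

$$
\lim_{R\to\infty}\ \sup_{0\le v\le1}\delta_R(v)=0 . \tag{17}
$$

### B. A Field Confined to a Cube

The idea is that a $0^+$ state already has the largest mean overlap compatible with the zero-field pressure. A weak field in a large cube therefore has almost no room to increase it. The comparison of surface and volume terms follows Griffiths and Aizenman-Wehr [14]. Concavity is used in Ref. [15], as it is here, to turn a difference of free energies into a bound at one endpoint.

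At finite $L>R$ and $0<v\le1$, replace $v$ by $v+tR^{-d}$ in the terms of Eq. (2) with $i\in\Lambda$. This is the perturbation of Section III C, with

$$
Q=R^{-d}\sum_{i\in\Lambda}\sum_Xc_X\tau_{X+i},\qquad|Q|\le1 .
$$

A subscript $t$ will refer to the perturbed system. By Eq. (12), $\Phi(t)=\overline{\log Z}$ is concave, with $\Phi'=(1-\bar Q_t)/2$ and $\bar Q_0=\bar q_L(v)$.

Cutting the cube out of the lattice costs only a surface term. For $0\le u\le2$, Appendix B gives

$$
\big|\Phi(uR^d)-R^dP(v+u)-\Phi_{\rm out}\big|\le\frac\kappa4R^{d-1}, \tag{18}
$$

where $\Phi_{\rm out}$ does not depend on $u$. Let $t_1=\epsilon R^d$ with $0<\epsilon\le1$. The concavity of $\Phi$ and of $P$ implies

$$
\frac{t_1}2(1-\bar Q_{t_1})\ \ge\ \Phi(2t_1)-\Phi(t_1)\ \ge\ \frac{t_1}2\big(1-\bar q(v+2\epsilon)\big)-\frac\kappa2R^{d-1}.
$$

Together with Eq. (12), this gives

$$
\int_0^{t_1}\chi_t(Q)\,dt=\bar Q_{t_1}-\bar Q_0\ \le\ \delta'\equiv\bar q(v+2\epsilon)-\bar q_L(v)+\frac\kappa{\epsilon R}. \tag{19}
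$$

Now fix $R$ and a limiting state. Choose $\epsilon$ to be a minimizer in Eq. (16) for the value of $v$ assigned to that state. Along the limits that define the state, $\delta'\to\delta_R$. For a $0^+$ state this is where the order of limits enters: it ensures that $\bar q_L(v)$ tends to $\bar q(0^+)$.

Equation (16) also shows that

$$
t_1\ge\epsilon R\ge1/\delta_R . \tag{20}
$$

Thus $\chi_t(Q)$ has a small integral over a long interval.

### C. Carrying the Sum Rules Back to $t=0$

Take $X$ with $c_X>0$ and real numbers $a_i$ with $\sum_{i\in\Lambda}a_i^2=1$. Put

$$
K=R^{-d/2}\sum_{i\in\Lambda}a_i\,\tau_{X+i}, \tag{21}
$$

so that $|K|\le1$. In the perturbed system the conjugate couplings have variance at least $c_XtR^{-d}$. Equation (15) then gives $D_t(K)\le1/(c_Xt)$.

Integrate Eq. (14), and use the Cauchy-Schwarz inequality with Eq. (19). For $0<t\le t_1$,

$$
D_0(K)\le\frac1{c_Xt}+11\sqrt{t\,\delta'} .
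$$

The left-hand side involves finitely many spins of the unperturbed system, so we may pass to the limiting state. If $\delta_R\le1$, Eq. (20) allows the choice $t=\delta_R^{-1/3}$. If $\delta_R>1$, we use $D(K)\le\mathbb EK_{12}^2\le1$. We obtain our main estimate.

**Theorem 2.** *Let $d\ge1$ and $0<\beta<\infty$. In every state at $0<v\le1$, and in every $0^+$ state, the kernels of Eq. (21) satisfy*

$$
0\le D(K)\le\Big(11+\frac1{c_X}\Big)\,\delta_R^{1/3}. \tag{22}
$$

*The right-hand side tends to zero as $R\to\infty$, uniformly in $v$.*

## V. Results

In Sections V A to V C the field is the magnetic one. The statements hold in every state, and in particular in every $0^+$ state.

### A. The Special Case $\alpha=2$

By Theorems 1 and 2, the matrices $D(i,j)$ and $\chi^{(2)}(i,j)$ restricted to $\Lambda$ are positive semidefinite. Their largest eigenvalues obey

$$
\|D\|_\Lambda\le12\,\delta_R^{1/3}R^d,\qquad\|\chi^{(2)}\|_\Lambda\le24\,\delta_R^{1/3}R^d . \tag{23}
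$$

Their diagonal entries, $(1-\overline{m_i^2})^2$ and $\overline{(1-m_i^2)(1-3m_i^2)}$, are at most 1. Since $\operatorname{tr}M^2\le\|M\|\operatorname{tr}M$ for a positive semidefinite matrix,

$$
\big[D(i,j)^2\big]_R\le12\,\delta_R^{1/3},\qquad\big[\chi^{(2)}(i,j)^2\big]_R\le24\,\delta_R^{1/3}. \tag{24}
$$

So *the longitudinal function decays to zero in mean square*. Equivalently, $\chi^{(2)}(i,j)\to0$ as $|i-j|\to\infty$ outside a set of separations of density zero.

Its plain average obeys a better bound. Assume $\delta_R\le1$ and consider $y(t)=\bar Q_t-\bar Q_0$ at finite $L$. Then $y'(0)=[\chi^{(2)}]_R$, and $0\le y\le\delta'$ on $[0,1]$. Iterating Eq. (A2) bounds $|y^{(k)}|$ by a constant $A_k$ that depends only on $k$.

On $[0,\delta_R^{1/k}]$, the Taylor polynomial of $y$ of degree $k-1$ is therefore bounded by $\delta'+A_k\delta_R$. Markov's inequality for polynomials bounds its derivative by $2(k-1)^2\delta_R^{-1/k}$ times this quantity. Passing to the limit, we get for every $k\ge2$

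$$
0\le[\chi^{(2)}]_R\le C_k\,\delta_R^{\,1-1/k}, \tag{25}
$$

where $C_k$ depends only on $k$. For $\delta_R>1$ this follows from $[\chi^{(2)}]_R\le2$.

Equation (25) relates two exponents. If $\bar q(v)-\bar q(0^+)=O(v^a)$ with $a>0$, then $\delta_R(0)=O(R^{-a/(1+a)})$. Any far-infrared law $\chi^{(2)}(r)\sim r^{-\lambda}$ in a $0^+$ state must then have

$$
\lambda\ge\frac a{1+a}.
$$

### B. The Case $\alpha\ne2$

Inserting Eq. (23) in the identity (3) gives, for every real $\alpha$ and every $R$,

$$
\Big|\,[\chi^{(\alpha)}]_R-\frac{2-\alpha}3\,\sigma_R^2\Big|\le\big(4|2-\alpha|+8|2\alpha-1|\big)\,\delta_R^{1/3}. \tag{26}
$$

In particular,

$$
\lim_{R\to\infty}[G_1]_R=\frac{\sigma^2}3,\qquad\lim_{R\to\infty}[G_2]_R=\frac{2\sigma^2}3 . \tag{27}
$$

This is Eq. (1), with the plateaus defined as spatial averages. These averages equal the pointwise limits whenever the latter exist. It follows that $G_1$ decays on average if and only if the overlap takes a single value.

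### C. The Other Sum Rules

Let $f$ be any function of finitely many spins in $n\ge2$ replicas. We attach to it the correlation function

$$
C_f(j)=\mathbb E\Big[f\Big(n\,\tau_j^{1,n+1}-\sum_{b=2}^n\tau_j^{1b}-\overline{m_j^2}\Big)\Big].
$$

If $f$ is a product of factors $\tau_i^{ab}$, averaging over all site indices gives the Ghirlanda-Guerra rule for the corresponding monomial in the overlaps.

Apply Theorem 1 to $K=\sum_{j\in\Lambda}a_j\tau_j$. Since $\mathbb E\rho_n^1=0$,

$$
\Big(\sum_{j\in\Lambda}a_jC_f(j)\Big)^2\le(n-1)\operatorname{Var}(f)\,D(K).
$$

This inequality passes to the limiting states. Optimizing over the $a_j$, and using Eqs. (15) and (23), we find

$$
\sum_{j\in\Lambda}C_f(j)^2\le(n-1)\operatorname{Var}(f)\,\|D\|_\Lambda\le(n-1)\operatorname{Var}(f)\,\min\Big\{\frac1v,\ 12\,\delta_R^{1/3}R^d\Big\}. \tag{28}
$$

Every one of these functions thus decays to zero in mean square, uniformly down to $v=0^+$.

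For the rules of stochastic stability, the second bound of Eq. (11) gives the same estimate in terms of $\|\chi^{(2)}\|_\Lambda$. If the longitudinal mode is massive up to some scale, all their correlation functions have bounded square sums up to that scale.

At $v>0$, Eq. (28) makes every $C_f$ square summable, so its root mean square at distances of order $r$ is $o(r^{-d/2})$. The same holds for link variables at any field, including zero, with $1/\beta^2$ in place of $1/v$. These two cases can also be reached with the Brascamp-Lieb argument of Ref. [12]. Square summability of $\chi^{(2)}$ in a Gaussian field goes back to a lemma of Chatterjee [16] for the random field Ising model. The new part of Eq. (28) is the reduction to $D$ and the bound that survives as $v\to0$.

### D. Nonlinear Sum Rules and Ultrametricity

Finally, let the field be generic, and let $\mathcal I$ be the $\sigma$-field of translation-invariant events of $\tau^{12}$. For each $X$, the kernels $R^{-d}\sum_{i\in\Lambda}\tau_{X+i}$ converge in $L^2$ to $\mathbb E[\tau_X\mid\mathcal I]$. Theorems 1 and 2 then give

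$$
n\,\mathbb E[fK_{1,n+1}]=\bar K\,\mathbb Ef+\sum_{b=2}^n\mathbb E[fK_{1b}] \tag{29}
$$

for $K=\mathbb E[\tau_X\mid\mathcal I]$ and every local function $f$ of $n$ replicas.

By approximation, $f$ may be any bounded measurable function of these replicas. The finite products of $\tau$'s, together with the constants, span a dense subspace of $L^2$. Their projections therefore span a dense subspace of $L^2(\mathcal I)$. Equation (29) is linear and $L^2$-continuous in $K$, so it holds on all of $L^2(\mathcal I)$. This includes every bounded measurable function of the spin overlap $q$ and of the link overlap $q^\ell$, which is the spatial average of $\tau_i\tau_j$ over bonds.

We now use two published results. A positive semidefinite array, invariant in law under permutations of the replicas, that satisfies Eq. (29) for all bounded functions of its entries is nonnegative and ultrametric [17]. Two such arrays that satisfy Eq. (29) jointly are, off the diagonal, deterministic nondecreasing Lipschitz functions of their sum [18].

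**Theorem 3.** *Let $d\ge1$ and $0<\beta<\infty$. Every $0^+$ state selected by a generic field satisfies Eq. (29) for all $n\geq2$ and all bounded translation-invariant kernels. Almost surely,*

$$
q_{12}\ge0,\qquad q_{12}\ge\min(q_{13},q_{23}),\qquad q^\ell_{12}\ge\min(q^\ell_{13},q^\ell_{23}),
$$

*and both overlaps are nondecreasing functions of $q_{12}+q_{12}^\ell$.*

Unlike in Ref. [9], the overlaps here are computed inside an infinite-volume Gibbs state of the zero-field nearest-neighbor model, after the perturbation has been removed.

## VI. Discussion

In Ref. [3], the vanishing of $2G_1-G_2$ at large distance and the plateau formula were obtained from the Parisi solution and its Gaussian fluctuations. Equations (24) and (27) show that both are exact in three dimensions, whatever the nature of the low temperature phase. Equation (28) extends the decay to the whole family of Ghirlanda-Guerra rules.

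The proof also explains the special role of $\alpha=2$, which had been noticed in the droplet picture as well [1]. The longitudinal function is the response of the mean overlap to the variance of the field. A plateau would let a field of variance $R^{-d}$ raise the overlap in a cube by a finite amount. An infinitesimal field has already brought the overlap to its thermodynamic value, so this is impossible.

Several limits should be kept in mind. The proofs need Gaussian bonds and a Gaussian field, and they do not cover $\pm J$ bonds or a uniform field. We do not prove the exponential regime proposed in Ref. [3]. In a $0^+$ state our rate depends on the equation of state, and we do not show that it beats the approach of $G_1$ to its plateau. The conjecture of Ref. [3] is thus established there as decay to zero, while its anomalous speed is reduced to a question about the single function $D$.

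Our results do not decide whether $\sigma^2>0$. It also remains open whether Theorem 3 holds when the magnetic field alone selects the state.

## Appendix A: Gaussian Integration by Parts

Let $x_A=\sqrt{v_A}\,g_A$. For a function $f$ of $n$ replicas,

$$
\frac{\partial\langle f\rangle}{\partial x_A}=\Big\langle f\Big(\sum_{a\le n}S_A^a-nS_A^{n+1}\Big)\Big\rangle . \tag{A1}
$$

Under the disorder average, $\partial/\partial v_A$ acts as $\frac12\partial^2/\partial x_A^2$. This gives the first formula of Eq. (12). Applying Eq. (A1) twice gives

$$
\partial_t\mathbb Ef=\mathbb E\Big[f\Big(\sum_{a<b\le n}Q_{ab}-n\sum_{a\le n}Q_{a,n+1}+\frac{n(n+1)}2Q_{n+1,n+2}\Big)\Big]. \tag{A2}
$$

The choice $f=Q_{12}$ gives the second formula of Eq. (12). By the symmetry among the replicas that do not appear in $f$,

$$
\begin{aligned}
\mathbb E[f\rho^{n+1}_{n+1}]&=\mathbb E\Big[f\Big((n+1)Q_{n+1,n+2}-\sum_{a\le n}Q_{a,n+1}-\bar Q\Big)\Big],\\
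\sum_{a\le n}\mathbb E[f\rho^a_{n+1}]&=\mathbb E\Big[f\Big(n\sum_{a\le n}Q_{a,n+1}-2\sum_{a<b\le n}Q_{ab}-n\bar Q\Big)\Big].
\end{aligned}
$$

Multiplying the first line by $n/2$ and subtracting half of the second reproduces Eq. (A2). This proves Eq. (13).

For Eq. (15), let $K=\sum_Aa_A\tau_A$, $k_0=\sum_Aa_A$ and $Y=\sum_Aa_Av_A^{-1/2}g_AS_A^1$. Integration by parts with Eq. (A1) yields

$$
\begin{aligned}
\mathbb EY&=k_0-\bar K,\\
\mathbb E[YK_{12}]&=k_0\bar K+\mathbb E[K_{12}^2-2K_{12}K_{13}],\\
\mathbb EY^2&=\sum_Aa_A^2/v_A+\mathbb E[Y(k_0-K_{12})].
\end{aligned}
$$

Hence $\sum_Aa_A^2/v_A-D(K)=\operatorname{Var}Y\ge0$.

## Appendix B: Surface Terms

By Eq. (12), deleting terms of total variance $w$ changes $\overline{\log Z}$ by at most $w/2$.

Call a field term $(X,i)$ *inner* if the $\ell^\infty$ ball of radius $r_X$ around $i$ lies in $\Lambda$. Call it *outer* if the periodic distance from $i$ to $\Lambda$ exceeds $r_X$. For each $X$, the number of remaining terms is at most

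$$
(R+2r_X)^d-(R-2r_X)_+^d\le C_d(1+r_X)^dR^{d-1}.
$$

Delete these terms and the $2dR^{d-1}$ bonds leaving $\Lambda$. For $v+u\le3$, this changes $\overline{\log Z}$ by at most $CR^{d-1}$, where $C$ depends only on $d$, $\beta$ and the $c_X$.

What remains factorizes, and its average logarithm is $F_R(v+u)+\Phi_{\rm out}$. Here $F_R$ refers to the isolated cube and does not depend on $L$, while $\Phi_{\rm out}$ does not depend on $u$.

Now pack the homogeneous torus with $\lfloor L/R\rfloor^d$ cubes, and keep only the terms internal to them. For $v\le3$,

$$
\big|L^{-d}\,\overline{\log Z}-R^{-d}F_R(v)\big|\le C/R+O(R/L).
$$

Letting $L\to\infty$ and then $R\to\infty$ shows that $P$ exists. The same inequality then gives $|F_R-R^dP|\le CR^{d-1}$. Equation (18) follows with $\kappa=\max(1,8C)$.

Finally, $L^{-d}\,\overline{\log Z}$ has derivative $(1-\bar q_L)/2$ with respect to $v$. It is concave in $v$ by Eq. (12) and Theorem 1, and it is convex in $\sqrt v$. The limit $P$ inherits both properties, so its left and right derivatives agree for $v>0$. Concavity then implies that $P'$ is continuous and nonincreasing, and that $\bar q_L\to1-2P'$.
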